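\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finding any 2-factor in a sparse pseudorandom graph with one bipartite matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Kohayakawa, Morris and Person gave a deterministic polynomial time algorithm that finds any prescribed $2$-factor in an $n$-vertex $(p,\lambda)$-bijumbled graph with minimum degree $\Omega(pn)$ and $\lambda\le\eps p^2n/\log n$. We give a short, self-contained proof of their theorem, which needs only $\lambda\le \eps p^2n$. In particular, we obtain a short algorithmic proof of the Krivelevich--Sudakov--Szab\'o conjecture on triangle-factors, first proved by Morris.

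We greedily choose a matching whose edges form triangles with the vertices in a pseudorandom pattern. A greedy embedding and one application of Hall's theorem then deal with all cycle lengths together.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G=(V,E)$ is \emph{$(p,\lambda)$-bijumbled} if
\begin{equation}\label{eq:jumbled}
 \bigl|e(A,B)-p|A||B|\bigr|\le\lambda\sqrt{|A||B|}\qquad\text{for all }A,B\subseteq V,
\end{equation}
where $e(A,B)$ counts the adjacent pairs in $A\times B$. This notion of pseudorandomness is a variant of one due to Thomason~\cite{Th}. By the expander mixing lemma, an $(n,d,\lambda)$-graph satisfies it with $p=d/n$; see the survey~\cite{KS}.

How small must $\lambda$ be to force a given $2$-factor? Constructions of Alon~\cite{Alon} and of Krivelevich, Sudakov and Szab\'o~\cite{KSS} give triangle-free graphs with $\lambda=\Theta(p^2n)$. The latter authors conjectured that, for a small constant $\eps$, every $(n,d,\lambda)$-graph with $\lambda\le\eps p^2n$ and $3\mid n$ has a triangle-factor. After progress in~\cite{KSS,ABHKP}, Nenadov~\cite{Nen} proved this for $\lambda\le\eps p^2n/\log n$. Han, Kohayakawa, Morris and Person~\cite[Theorem~1.2]{HKMP} extended his result to every $2$-factor and made it algorithmic. Morris~\cite{Morris} later proved the conjecture and, using~\cite{HKMP}, deduced that every $2$-factor exists when $\lambda\le\eps p^2n$.

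The proof in~\cite{HKMP} has separate parts for triangles, for other short cycles and for long cycles. The first relies on Nenadov's cascade of $\Theta(\log n)$ levels of absorbers. The other two use the templates of Montgomery~\cite{Mont}, built there from Ramanujan graphs with the help of the Siegel--Walfisz theorem. Large $p$ is handled by the algorithmic blow-up lemma. Morris's argument refines the cascade using linear programming duality and probabilistic tools, and is considerably longer. We give a direct proof of the following statement.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are $\eps>0$, $n_0$ and a deterministic polynomial time algorithm with the following property. Let $n\ge n_0$ and $p\in(0,1]$. Given a $2$-regular graph $F$ on $n$ vertices and a $(p,\lambda)$-bijumbled graph $G$ on $n$ vertices with $\lambda\le\eps p^2n$ and $\delta(G)\ge\delta pn$, the algorithm finds a copy of $F$ in $G$.
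\end{theorem}

Theorem~\ref{thm:main} contains the theorem of~\cite{HKMP}. Its existence assertion is Morris's result; we know of no earlier deterministic algorithm without the logarithm. Beyond basic linear algebra, the proof uses only Hall's theorem and a polynomial time algorithm for bipartite matching.

\subsection{Proof method}

Suppose that the two neighbours of a vertex $y$ of $F$ are embedded on an edge $ab$ of $G$. Then any vertex forming a triangle with $ab$ can host $y$, whatever the length of the cycle through $y$. We find a matching $M$ of linear size, and a \emph{bijumbled} bipartite graph $H$ in which edges of $M$ are joined to vertices that form triangles with them. We embed $F$ greedily, leaving holes at the edges of $M$, and use $H$ to match the leftover vertices to the holes. Thus $H$ does the job of a template, and no absorbing gadgets have to be built.

The main point is the choice of $M$. After a little cleaning, the neighbourhoods of the vertices of $G$ are spectral expanders. Summing over them bounds the second moment of the discrepancy contributed by a uniformly random edge. A potential function then lets us pick disjoint edges that do as well as this average, up to a constant factor.

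The ingredients have the following sources. The potential is the upper barrier of Batson, Spielman and Srivastava~\cite{BSS}, and the passage from discrepancy to eigenvalues is due to Bilu and Linial~\cite{BL}. Summing over neighbourhoods is in the spirit of Garland's method~\cite{Gar}. Finishing an embedding with a matching is familiar from the blow-up lemma~\cite{KSSz}, and spectral estimates for random vertex subsets are used to find matchings in~\cite{FHMV,Muy}. Our greedy steps adapt those of~\cite{HKMP,Nen}. We prove everything that we use from these papers.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The density $p'=e(V,V)/n^2$ satisfies $|p'-p|\le\lambda/n\le p/2$, and $G$ is $(p',2\lambda)$-bijumbled. After replacing $\delta,\eps$ by $\delta/2,8\eps$, we may therefore assume that $p=p'$, a rational number known to the algorithm. We may also assume that $\delta\le1$ and $\lambda=\eps p^2n$.

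For the rest of the paper, $G=(V,E)$ and $F$ are as in Theorem~\ref{thm:main}, with $\eps=\eta^3$ and $n\ge2/\eps$, where $\eta>0$ is a rational constant that is sufficiently small in terms of $\delta$. We put
\[
 \mu:=90\eta p^2n .
\]
To \emph{find} an object means to construct it in deterministic polynomial time. A bipartite graph is called $(q,\nu)$-bijumbled if~\eqref{eq:jumbled}, with $q,\nu$ in place of $p,\lambda$, holds whenever $A$ lies in one part and $B$ in the other.

We need three statements. The first provides the matching $M$.

\begin{theorem}\label{thm:matching}
We can find a matching $M$ in $G$, sets $B\subseteq V$ and $Z\subseteq V\setminus(B\cup V(M))$ with
\begin{equation}\label{eq:sizes}
 n/11\le|M|\le n/10,\qquad |B|\le n/200,\qquad |Z|\le n/50,
\end{equation}
and a $(p^2,\mu)$-bijumbled bipartite graph $H$ with parts $M$ and $V\setminus B$ such that
\begin{enumerate}[label=\upshape(\roman*)]
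\item if $ab\in M$ is joined to $v$ in $H$, then $av,bv\in E$;
\item in $H$, each member of $M$ has more than $5\mu$ neighbours in $Z$, and each member of $V\setminus B$ has more than $5\mu$ neighbours in $M$.
\end{enumerate}
\end{theorem}

The second is the greedy part of the embedding.

\begin{theorem}\label{thm:greedy}
Given a matching $M$ in $G$ and sets $B\subseteq V$ and $Z\subseteq V\setminus(B\cup V(M))$ satisfying~\eqref{eq:sizes}, we can find an independent set $I$ of $F$ and an embedding of $F-I$ into $G$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item the two neighbours of each $y\in I$ are mapped to the ends of an edge $e_y\in M$;
\item each edge of $M$ occurs at most twice among the $e_y$, and at most $\mu$ edges of $M$ do not occur;
\item the embedding uses every vertex of $B$ and at most $\mu$ vertices of $Z$.
\end{enumerate}
\end{theorem}

The third is a standard consequence of Hall's theorem (compare~\cite[Proposition~3.11]{HKMP}).

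\begin{lemma}\label{lem:hall}
A $(q,\nu)$-bijumbled bipartite graph with parts of equal size and minimum degree greater than $2\nu$ has a perfect matching.
\end{lemma}

\begin{proof}
Otherwise some subset $T$ of one part has $|N(T)|<|T|$. Let $S$ be the complement of $N(T)$ in the other part. Then $e(T,S)=0$ and $|N(S)|<|S|$, so by symmetry we may assume that $|T|\le|S|$. From $e(T,S)=0$ we get $q|T|\le q\sqrt{|T||S|}\le\nu$. Hence $e(T,N(T))\le q|T|^2+\nu|T|\le2\nu|T|$, contrary to the degree condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:matching} and then Theorem~\ref{thm:greedy}. The set $X$ of unused vertices of $G$ has size $|I|$, and is disjoint from $B$ by~(c). Join $y\in I$ to $v\in X$ if $e_y$ is joined to $v$ in $H$. By (ii), (b) and~(c), this bipartite graph has minimum degree greater than $4\mu$. It is $(p^2,2\mu)$-bijumbled, because every subset of $I$ splits into two sets on which $y\mapsto e_y$ is injective. By Lemma~\ref{lem:hall} it has a perfect matching, which we can find. By (i) and~(a), mapping each $y\in I$ to its partner completes a copy of~$F$.
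\end{proof}

\subsection{Structure of the paper}
Section~\ref{sec:aux} contains the tools. Theorems~\ref{thm:matching} and~\ref{thm:greedy} are proved, independently of each other, in Sections~\ref{sec:matching} and~\ref{sec:greedy}. We write $\deg(v,U)$ for the number of neighbours of $v$ in $U$ in the graph $G$, and $\one_S$ for the indicator vector of $S$. Both the Euclidean norm and the operator norm are denoted by $\|\cdot\|$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Degrees in bijumbled graphs}
Put
\[
 d:=\lfloor\delta pn/800\rfloor\qquad\text{and}\qquad s:=400\eps^2p^2n .
\]
Applying~\eqref{eq:jumbled} to the two ends of an edge gives $1-p\le\eps p^2n$. Thus $pn\ge1/\eps$ if $p\le1/2$, and the same holds for $p>1/2$ since $n\ge2/\eps$. As $\eta$ is small, it follows that $d\ge\delta pn/1600$ and
\begin{equation}\label{eq:constants}
 pd>\lambda,\qquad 4s\le\min\{d,\mu\}.
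\end{equation}

\begin{fact}\label{fact:degrees}
Let $U\subseteq V$ and $t>0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item At most $\lambda^2|U|/t^2$ vertices $v$ have $\deg(v,U)\ge p|U|+t$. The same bound holds for those with $\deg(v,U)\le p|U|-t$.
\item If $|U|\ge n/100$, then at most $s$ vertices have fewer than $4d$ neighbours in $U$.
\end{enumerate}
\end{fact}

\begin{proof}
If $S$ is either of the sets in~(i), then $t|S|\le\lambda\sqrt{|S||U|}$ by~\eqref{eq:jumbled}. For~(ii), take $t=p|U|/2\ge4d$.
\end{proof}

\subsection{A connecting lemma}
The next two lemmas are versions of~\cite[Proposition~3.4 and Lemma~3.9]{HKMP} that allow paths of any length.

\begin{lemma}\label{lem:path}
Let $r\ge2$, let $A_1,A_2\subseteq V$ be disjoint sets of size $d$, and let $U\subseteq V$ have size at least $r+n/50$. We can find a path on $r$ vertices from $A_1$ to $A_2$ whose inner vertices lie in $U$.
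\end{lemma}

\begin{proof}
For $r=2$ we have $e(A_1,A_2)\ge pd^2-\lambda d>0$. Let $r>2$. Since $|U\setminus A_2|\ge n/100$ and $d>s$, Fact~\ref{fact:degrees}(ii) gives a vertex $v\in A_1$ with a set $A_1'$ of $d$ neighbours in $U\setminus A_2$. Apply induction to $r-1$, $A_1'$, $A_2$ and $U\setminus\{v\}$, and put $v$ in front of the resulting path.
\end{proof}

Below, a path from a vertex to itself means a cycle through that vertex.

\begin{lemma}\label{lem:connect}
Let $U,Q\subseteq V$ be disjoint. Let $u_1,v_1,\dots,u_k,v_k$ be a list of vertices outside $U\cup Q$, each with at least $3d$ neighbours in $Q$, in which no vertex occurs more than twice. Let $r_1,\dots,r_k\ge2$ satisfy $\sum_i r_i\le|U|-n/50$. We can find, for every $i$, a path from $u_i$ to $v_i$ with $r_i$ inner vertices, so that all the inner vertices are distinct and lie in $U\cup Q$.
\end{lemma}

\begin{proof}
We build the paths one at a time. When the $i$th path is due, the set $U'$ of unused vertices of $U$ has size at least $r_i+n/50$. Call a vertex \emph{poor} if it has fewer than $4d$ neighbours in $U'$. There are at most $s$ poor vertices, and a poor vertex stays poor. A vertex of $Q$ will be used only as the neighbour, on its path, of a poor end. So at most $2s\le d$ vertices of $Q$ have been used.

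Each of $u_i,v_i$ therefore has $2d$ unused neighbours, which we take in $Q$ if it is poor and in $U'$ otherwise. Among these choose disjoint $d$-sets $A_1\subseteq N(u_i)$ and $A_2\subseteq N(v_i)$, and apply Lemma~\ref{lem:path} to $r_i$, $A_1$, $A_2$ and $U'$.
\end{proof}

\subsection{Two lemmas on matrices}
The first is a weak form of a lemma of Bilu and Linial~\cite[Lemma~3.3]{BL}.

\begin{lemma}\label{lem:norm}
Let $D$ be a real symmetric matrix whose rows have $\ell_1$-norm at most $\rho$. If $|\one_S\T D\one_T|\le\lambda\sqrt{|S||T|}$ for all index sets $S,T$, then $\|D\|\le12\lambda/\eta^2+2\eta\rho$.
\end{lemma}

\begin{proof}
We bound $|z\T Dz|$ for a unit vector $z$. For $i\ge0$ let $z^{(i)}$ be the part of $z$ supported on $S_i=\{u:\eta^{i+1}<|z_u|\le\eta^i\}$. A bilinear form on a product of cubes $[-1,1]^{S_i}\times[-1,1]^{S_j}$ attains its extremes at sign vectors, and a sign vector is a difference of two indicator vectors. Hence
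\[
 |(z^{(i)})\T Dz^{(j)}|\le4\lambda\eta^{i+j}\sqrt{|S_i||S_j|}\le4\lambda\eta^{-2}\|z^{(i)}\|\|z^{(j)}\|.
\]
As $\sum_i\|z^{(i)}\|^2=1$, the pairs with $|i-j|\le1$ contribute at most $12\lambda/\eta^2$ in total. If $u\in S_i$ and $v\in S_j$ with $|i-j|\ge2$, then $|z_uz_v|\le\eta(z_u^2+z_v^2)$. So the other pairs contribute at most $2\eta\rho$.
\end{proof}

The second is the upper barrier argument of Batson, Spielman and Srivastava~\cite[Section~3.2]{BSS}. It matters for us that the vectors on offer may change from round to round.

\begin{lemma}\label{lem:select}
Let $\sigma>0$ and $m\le n$. In each of $m$ rounds we are offered a finite nonempty list of vectors $w\in\mathbb R^n$, which may depend on our earlier choices. Suppose that, for every $z\in\mathbb R^n$, the average of $\langle w,z\rangle^2$ over each list is at most $\sigma\|z\|^2$. Then we can choose a vector $w_t$ from the list in each round $t$ so that
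\[
 \sum_{t=1}^m\langle w_t,z\rangle^2\le4\sigma n\|z\|^2\qquad\text{for all }z\in\mathbb R^n.
\]
For rational data the choices take polynomial time.
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1/2$. We keep the matrix $Y_t=(n+t)\Id-\sum_{i\le t}w_iw_i\T$ positive definite with $\tr Y_t^{-1}\le1$. This holds for $t=0$, and positive definiteness of $Y_m$ gives the conclusion.

Given $Y_t$, let $P=(Y_t+\Id)^{-1}$. Every eigenvalue $y$ of $Y_t$ satisfies $\frac1{y+1}+\frac1{(y+1)^2}\le\frac1y$, so $\tr P+\tr P^2\le1$. Applying the hypothesis to an orthonormal eigenbasis of $P$ shows that
\[
 w\T Pw+\frac{w\T P^2w}{\tr P^2}
\]
has average at most $(\tr P+1)/2<1$ over the next list. Choose $w=w_{t+1}$ for which it is less than~$1$. By the Sherman--Morrison formula, $Y_{t+1}=P^{-1}-ww\T$ has inverse
\[
 P+\frac{Pww\T P}{1-w\T Pw}.
\]
By the choice of $w$, this is positive definite and has trace at most $\tr P+\tr P^2\le1$.

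In terms of the original vectors, the rule involves only the matrices $ww\T/(2\sigma)$. Each round thus consists of one matrix inversion and one pass through the list, in rational arithmetic.
\end{proof}

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

\emph{Removing large degrees and codegrees.}
Let $V'$ be the set of vertices of degree at most $2pn$. By Fact~\ref{fact:degrees}(i), $|V\setminus V'|\le\eps^2n$. Let $\Gamma$ be the graph on $V'$ formed by the edges of $G[V']$ whose ends have at most $3p^2n$ common neighbours in $G$. For $a\in V'$, Fact~\ref{fact:degrees}(i) with $U=N_G(a)$ and $t=p^2n$ shows that at most $2\eps^2pn$ edges of $G[V']$ at $a$ are missing from $\Gamma$. Therefore, for all $A,S\subseteq V'$,
\begin{equation}\label{eq:Gamma}
 \bigl|e_\Gamma(A,S)-p|A||S|\bigr|\le\lambda\sqrt{|A||S|}+2\eps^2pn\min\{|A|,|S|\}\le2\eps pn\sqrt{|A||S|}.
\end{equation}

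\emph{A vector for each edge.}
Let $D$ be the adjacency matrix of $G$ with $p$ subtracted from every entry. For $a\in V'$, let $D^a$ be its principal submatrix indexed by $N_\Gamma(a)$. Each row of $D^a$ has $\ell_1$-norm at most $3p^2n+p\cdot2pn=5p^2n$. Since $\lambda=\eta^3p^2n$, Lemma~\ref{lem:norm} and~\eqref{eq:jumbled} give
\[
 \|D^a\|\le\kappa:=22\eta p^2n .
\]
An \emph{arc} is an ordered pair $(a,b)$ with $ab\in E(\Gamma)$. Let $w_{ab}\in\mathbb R^V$ be row $b$ of $D^a$, extended by zeros. For every $z\in\mathbb R^V$, summing first over $b$ gives
\begin{equation}\label{eq:moment}
 \sum_{\text{arcs }(a,b)}\langle w_{ab},z\rangle^2\le\kappa^2\sum_{a\in V'}\sum_{v\in N_\Gamma(a)}z_v^2\le2pn\kappa^2\|z\|^2 .
\end{equation}

\emph{Choosing the edges.}
We choose a set $M_0$ of $\lfloor n/10\rfloor$ vertex-disjoint arcs, one in each round. At least $3n/4$ vertices of $V'$ are always uncovered, and by~\eqref{eq:Gamma} they span at least $pn^2/2$ arcs. By~\eqref{eq:moment}, the vectors of these arcs form a list as in Lemma~\ref{lem:select} with $\sigma=4\kappa^2/n$. So we can find $M_0$ with
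\begin{equation}\label{eq:chosen}
 \sum_{(a,b)\in M_0}\langle w_{ab},z\rangle^2\le16\kappa^2\|z\|^2\qquad\text{for all }z\in\mathbb R^V.
\end{equation}

Let $H_0$ be the bipartite graph that joins $(a,b)\in M_0$ to $v\in V'$ when $av\in E(\Gamma)$ and $bv\in E(G)$. Take $T\subseteq M_0$ and $S\subseteq V'$, and let $A$ be the set of first vertices of the arcs in $T$, so that $|A|=|T|$. By the definition of $w_{ab}$, the Cauchy--Schwarz inequality and~\eqref{eq:chosen},
\[
 \bigl|e_{H_0}(T,S)-p\,e_\Gamma(A,S)\bigr|=\Bigl|\sum_{(a,b)\in T}\langle w_{ab},\one_S\rangle\Bigr|\le4\kappa\sqrt{|T||S|}.
\]
As $4\kappa+2\eps p^2n\le\mu$, this and~\eqref{eq:Gamma} show that $H_0$ is $(p^2,\mu)$-bijumbled. In particular,
\begin{equation}\label{eq:sparse}
 e_{H_0}(T,S)\le5\mu n\quad\text{implies}\quad|T||S|\le6\mu n/p^2=540\eta n^2 .
\end{equation}

\emph{Removing small degrees.}
Take any set $Z_0\subseteq V'\setminus V(M_0)$ of size $\lfloor n/50\rfloor$. From $H_0[M_0,Z_0]$, repeatedly delete a vertex, on either side, whose current degree is at most $5\mu$. Let $M\subseteq M_0$ and $Z\subseteq Z_0$ be the sets that survive. At most $5\mu n$ edges are lost, including all edges between $M_0\setminus M$ and $Z_0$. Thus $|M_0\setminus M|=O(\eta n)$ by~\eqref{eq:sparse}, and $|M|\ge n/11$.

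Let $B$ consist of $V\setminus V'$ and of the vertices of $V'$ that have at most $5\mu$ neighbours in $M$ in the graph $H_0$. Then $B\cap Z=\emptyset$. By~\eqref{eq:sparse} with $T=M$ and $S=B\cap V'$, we have $|B|\le\eps^2n+O(\eta n)\le n/200$. Forgetting the directions of the arcs, we see that $M$, $B$, $Z$ and $H=H_0[M,V\setminus B]$ are as required.\qed

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

Take any set $Q$ of $\lceil n/100\rceil$ vertices outside $V(M)\cup B\cup Z$. Let $W$ be the set of vertices with fewer than $4d$ neighbours in $Q$, so that $|W|\le s$ by Fact~\ref{fact:degrees}(ii). Greedily choose a maximal set $J\subseteq V(F)$ whose members are at pairwise distance at least $5$ in $F$. Then $J$ meets every cycle of $F$, and
\begin{equation}\label{eq:J}
 |J|\ge n/9\ge|W|+|M|+|B| .
\end{equation}
The \emph{block} of $x\in J$ consists of $x$, its two neighbours and, if $x$ lies on a $4$-cycle, the fourth vertex of that cycle. Distinct blocks are disjoint and have no edges between them. Each member of $J$ is treated in exactly one of the first three steps below.

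\smallskip
\emph{Step 1: covering $W$.}
For each $w\in W$ in turn, take a new $x\in J$. Find a cycle of $G$ through $w$, with as many vertices as the block of $x$, that avoids $W\setminus\{w\}$ and the cycles found before. Embed the block of $x$ on this cycle, with $x$ on $w$.

To find the cycle, let $U$ be the set of vertices outside $W$ and the earlier cycles. Then $|V\setminus U|\le4s\le d$, so $w$ has at least $\delta pn-d\ge2d$ neighbours in $U$. Apply Lemma~\ref{lem:path} to two disjoint $d$-sets of these neighbours, with $r=2$ or $r=3$. The set $K$ of vertices used in this step contains $W$, and $|K|\le4s\le\min\{d,\mu\}$.

\smallskip
\emph{Step 2: making the holes.}
For each edge $ab\in M$ disjoint from $K$, take a new $x\in J$ and map its two neighbours to $a$ and $b$. Put the other one or two vertices of its block into $I$. The set $I$ is independent, and (a) and~(b) hold.

We have $|I|\ge n/11-d\ge|Q|+|Z|+n/50$. Since $F$ and $G$ both have $n$ vertices, from now on
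\begin{equation}\label{eq:room}
 \#\{\text{unused vertices outside }Q\cup Z\}\ \ge\ \#\{\text{unembedded vertices of }F-I\}+n/50 .
\end{equation}

\emph{Step 3: covering $B$.}
Map the remaining vertices of $J$ to distinct unused vertices outside $Q\cup Z$, taking those in $B$ first. There is room by~\eqref{eq:room}, and by~\eqref{eq:J} all of $B$ is now used.

\smallskip
\emph{Step 4: connecting.}
The unembedded vertices of $F-I$ form paths, each attached at both ends to embedded vertices. We check that each of these paths has at least two vertices. On a cycle with several members of $J$, consecutive members are separated by at least four vertices, of which only the first and last can have been embedded. Now consider a cycle of length $\ell$ with just one member of $J$. If that member was treated in Step~3, a path on $\ell-1$ vertices remains. Otherwise nothing remains when $\ell\le4$, and a path on $\ell-3$ vertices remains when $\ell\ge5$.

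No path is attached to a vertex embedded in $W$, since both neighbours of such a vertex were embedded in Step~1. So the image of every attachment vertex has at least $4d-|K|\ge3d$ neighbours in $Q\setminus K$, and this set is still unused. By~\eqref{eq:room}, we can embed all the paths by Lemma~\ref{lem:connect}, with $Q\setminus K$ in place of $Q$ and with $U$ the set of unused vertices outside $Q\cup Z$. This completes the embedding of $F-I$. The only vertices of $Z$ that it uses lie in $K$, so (c) holds.\qed

\section{Concluding remarks}

The triangle-free graphs of~\cite{Alon,KSS} show that the bound on $\lambda$ in Theorem~\ref{thm:main} is best possible up to the constant. Passing from discrepancy to eigenvalues can cost a logarithmic factor in general~\cite{BL}. We avoid this loss by applying Lemma~\ref{lem:norm} only inside neighbourhoods, where the rows have $\ell_1$-norm $O(p^2n)$, a constant multiple of $\lambda$.

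Nenadov~\cite{Nen} also asked whether his condition forces the square of a Hamilton cycle. Our argument does not answer this question, since it relies on every hole having only two neighbours.

\end{document}
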